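\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
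\newcommand{\Fb}{\overline{F}}
\newcommand{\Ob}{\overline{\cO}}
\newcommand{\Lb}{\overline{\La}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of the dimension formulae for Witt vector affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Chi's dimension formulae for Witt vector affine Springer fibers, treating groups and Lie algebras together. It rests on two elementary dimension counts and on the sections of Kostant and Steinberg. The formulae are obtained for every parahoric subgroup and, in the group case, without assuming that the residue characteristic is good.
\end{abstract}
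\maketitle

\section{Introduction}
\subsection{Motivation}
Let $F$ be a complete discretely valued field of characteristic $0$, with valuation ring $\cO$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $G$ be a connected reductive group over $F$. Witt vector affine Springer fibers are the geometric counterparts of $p$-adic orbital integrals. Their dimensions were computed by Chi \cite[Theorems 6.4 and 6.10]{Chi}, extending the work of Kazhdan--Lusztig \cite{KL} and Bezrukavnikov \cite{Be}. An orbital integral can also be viewed as the volume of a fiber of the characteristic polynomial map. We show that this point of view leads to a much shorter proof.

We work in the generality of \cite{Chi}. Let $G'$ be a reductive $F$-group with an identification $G'_{\mathrm{ad}}=G_{\mathrm{ad}}$, for instance $G'=G$. Let $\bfP\subset G(F)$ and $\bfP'\subset G'(F)$ be the parahoric subgroups attached to the same facet. Let $\Fl_{\bfP'}$ be the Witt vector affine flag variety with $k$-points $G'(F)/\bfP'$. A dot denotes the adjoint action of $G'$ on $G$ or on $\fg=\Lie G$.

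For an $F$-torus $T$, let $\Art(T)$ be the Artin conductor of $X_*(T)\otimes\mathbb{Q}$. Let $\Art(G)$ be the conductor of a maximally split maximal torus. For a regular semisimple $\ga$, let $\Art_\ga$ be the conductor of its connected centralizer in $G$. An element of $G(\Fb)$ or $\fg(\Fb)$ is \emph{bounded} if its eigenvalues in all algebraic representations of $G$ are integral.

\subsection{The Lie algebra case}
For a regular semisimple $\ga\in\fg(F)$, consider the closed subspace
\[X^\fg_{\bfP',\ga}=\{g\bfP'\in\Fl_{\bfP'}\mid g^{-1}\cdot\ga\in\Lie(\bfP)\},\]
and put $d(\ga)=\val\det(\ad\ga\mid\fg/\fg_\ga)$. The group $G$ is called \emph{essentially tamely ramified} if $G_{\mathrm{ad}}$ is a product of Weil restrictions of tamely ramified groups.

\begin{thm}\label{thm:Lie}
Suppose that $G$ is essentially tamely ramified and $p$ is good for $G$. Let $\ga\in\fg(F)$ be bounded and regular semisimple. Then $X^\fg_{\bfP',\ga}$ is a perfect scheme, locally perfectly of finite type. If it is nonempty, then
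\[\dim X^\fg_{\bfP',\ga}=\tfrac12\bigl(d(\ga)+\Art(G)-\Art_\ga\bigr).\]
It is equidimensional if $\bfP$ is an Iwahori subgroup. It is nonempty if $p\nmid|\pi_1(G^{\mathrm{der}})|$ and $G$ is either tamely ramified or semisimple.
\end{thm}

\subsection{The group case}
For a regular semisimple $\ga\in G(F)$, consider the closed subspace
\[X^G_{\bfP',\ga}=\{g\bfP'\in\Fl_{\bfP'}\mid g^{-1}\cdot\ga\text{ normalizes }\bfP\},\]
and put $d(\ga)=\val\det(1-\Ad\ga\mid\fg/\fg_\ga)$. Choose $g\in G^{\mathrm{sc}}(F)$ such that $g\ga$ stabilizes an alcove, and let $\df(\ga)$ be the codimension of its fixed locus in that alcove. This number depends only on the Kottwitz invariant of $\ga$, and is written $\df(\kappa_G(\ga))$ in \cite{Chi}.

\begin{thm}\label{thm:group}
Let $\ga\in G(F)$ be regular semisimple with bounded image in $G_{\mathrm{ad}}(F)$. Then $X^G_{\bfP',\ga}$ is a finite dimensional perfect scheme, locally perfectly of finite type.

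Suppose that $p\ne2$ or that the relative root system of $G$ is reduced; this holds whenever $G$ is essentially tamely ramified. Then $X^G_{\bfP',\ga}$ is nonempty if and only if $\ga$ preserves the type of $\bfP$, and in that case
\[\dim X^G_{\bfP',\ga}=\tfrac12\bigl(d(\ga)+\df(\ga)+\Art(G)-\Art_\ga\bigr).\]
It is equidimensional if $\bfP$ is an Iwahori subgroup.
\end{thm}

In \cite{Chi} the equalities are obtained when $\bfP$ lies in a special parahoric subgroup, with upper bounds for other $\bfP$. The group case there also assumes that $G$ is essentially tamely ramified and $p$ is good. The additional cases above are among those that Chi expected to hold.

\begin{rem}
The formulae, here and in \cite{Chi}, must be read as statements about nonempty fibers, even for Lie algebras. For example, let $G=\mathrm{PGL}_2$ and let $2$ be a uniformizer of $F$. The class of $\left(\begin{smallmatrix}0&1\\1/2&0\end{smallmatrix}\right)$ in $\fg(F)$ is bounded. Its fiber is empty, because the eigenvalues $z\pm1/\sqrt2$ of its lifts to $\mathfrak{gl}_2(F)$ are never integral.
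\end{rem}

The proof has three steps. Let $\chi$ be the characteristic polynomial map and $\delta$ the expected dimension.
\begin{itemize}
\item The dimension of an affine Springer fiber is $\delta$ plus the excess dimension of a fiber of $\chi$ modulo $\varpi^N$ (Proposition \ref{prop:count}). It is therefore at least $\delta$, and the open part where $\chi$ is smooth has dimension exactly $\delta$.
\item The dimension of the Iwahori fiber at \emph{any one point} bounds the dimensions of all the parahoric fibers (Proposition \ref{prop:compare}).
\item The section of Kostant or Steinberg supplies a point where $\chi$ is smooth and over which the Iwahori fiber is finite (Proposition \ref{prop:regular}).
\end{itemize}
In particular we need no topological Jordan decomposition, Harish-Chandra descent, quasi-logarithm, invariant bilinear form or regular centralizer. Split conjugacy classes and $\mathrm{GL}_n$ with $p\mid n$ need no separate treatment. Only odd unitary groups call for a short extra argument, in the third step.

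\subsection{Related works}
The closest work is \cite{Chi}, none of whose results we use. From it we take the role of the Chai--Yu theorem on tori \cite{CY} and the routine reduction to simple groups. Our other inputs are standard facts on buildings and affine flag varieties, and the two sections.

The general plan of computing at a regular point and then propagating the answer is due to Kazhdan and Lusztig. They propagate along chains of projective lines, following Spaltenstein \cite{Sp}, and so does \cite{Chi}. Proposition \ref{prop:compare} replaces these chains by a single dimension count, valid for all $\ga$.

Proposition \ref{prop:count} is a geometric form of the Weyl integration formula; compare the measures in \cite{FLN}. The fibers of $\chi$ on jet spaces play a central role in the work of Bouthier--Kazhdan--Varshavsky \cite{BKV}, who prove flatness in equal characteristic by a global method. Nissan and Varshavsky \cite{NV} transfer that result to mixed characteristic when $p$ exceeds twice the Coxeter number. We do not use these theorems.

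Steinberg's section was applied to group versions of affine Springer fibers in \cite{Bou,Chi22}. For split groups with $p$ prime to the order of the Weyl group, Shimada \cite{Shi} studies centralizer orbits on the regular locus. He too passes to an extension where a point becomes hyperspecial, uses Coxeter elements, and lifts Galois-fixed points, as we do in \S\ref{sec:regular}. The expression for the defect in Lemma \ref{lem:index} is due to Kottwitz \cite{Ko} for split groups, and Lemma \ref{lem:compact} is a version of Harish-Chandra's compactness lemma.

\subsection{Organization}
Standard facts are collected in \S\ref{sec:groups}. In \S\ref{sec:conj} we study $\chi$ and construct the regular point. Finiteness and equidimensionality are proved in \S\ref{sec:basic}, and the dimension formulae in \S\ref{sec:dim}.

\subsection{Notations and conventions}
Let $\varpi$ be a uniformizer of $F$, with $\val(\varpi)=1$. Let $\Ob$ be the valuation ring of $\Fb$, and let $\Gamma=\Gal(\Fb/F)$. The absolute rank of $G$ is $r$. We write $\cG_\bfP$ for the parahoric group scheme of $\bfP$, $\fp=\Lie(\bfP)$ for its Lie algebra, and $\bfP_n$ for the kernel of $\bfP\to\cG_\bfP(\cO/\varpi^n)$.

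The $\cO/\varpi^n$-points of a finite type $\cO$-scheme are regarded as a perfect $k$-variety, by Greenberg's construction. Subvarieties are described by their $k$-points, and $\dim_z$ denotes the dimension at a point $z$.

\section{Reductive groups over local fields}\label{sec:groups}
\subsection{Buildings and affine flag varieties}
We have $H^1(F,H)=1$ for every connected linear group $H$ \cite[1.9]{St65}. In particular $G$ is quasi-split. Fix an $F$-pinning $(A,B,(e_\alpha))$, and let $U$ and $U^-$ be the unipotent radicals of $B$ and of its opposite. The pinning gives a split model of $G$ over $\cO$, on which $\Gamma$ acts by pinned automorphisms. We use the following standard facts.
\begin{enumerate}
\item[(B1)] If $\mathcal X,\mathcal Y$ are smooth affine $\cO$-schemes, then a morphism $\mathcal X_F\to\mathcal Y_F$ taking $\mathcal X(\cO)$ into $\mathcal Y(\cO)$ extends over $\cO$ \cite[1.7.6]{BT}.
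\item[(B2)] For $E/F$ finite Galois there is a $G_{\mathrm{ad}}(F)$-equivariant embedding of reduced buildings $\cB(G)\subset\cB(G_E)$, affine on apartments. The parahoric subgroup at $x\in\cB(G)$ and its Lie algebra are contained in their counterparts over $E$. A rational point of an apartment becomes hyperspecial over a suitable $E$. If $E/F$ is tame, then $\cB(G)$ and the parahoric Lie algebras over $F$ are the Galois invariants of their counterparts over $E$. See \cite[\S2.6]{Ti} and \cite[Ch.~12]{KP}.
\item[(B3)] $\Fl_\bfP$ is an increasing union of perfections of projective varieties \cite{BS}, and the orbits of an Iwahori subgroup on it are perfect affine spaces. The surjective Kottwitz homomorphism $G(F)\to\pi_1(G)_\Gamma$ indexes the connected components, and the neutral component is the flag variety of $G^{\mathrm{sc}}$ \cite[\S1.4]{Zhu}.
\end{enumerate}

\subsection{Lattices and congruence subgroups}
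Let $M,M'$ be free $\cO$-lattices in an $F$-vector space, or free $\Ob$-lattices in its extension to $\Fb$, or one of each. Put
\[[M:M']=\val\det h,\]
where the linear map $h$ takes a basis of $M$ to a basis of $M'$. This index is additive in chains, and $[M:M']=\dim M/M'$ for $\cO$-lattices $M\supset M'$.

\begin{lem}\label{lem:Hensel}
Let $f$ be an analytic map between neighborhoods of $0$ in two $F$-vector spaces, with $f(0)=0$ and $df_0$ surjective. Let $M$ be a lattice. For $N\gg0$ the map $f$ takes $\varpi^NM$ onto $\varpi^Ndf_0(M)$, and does so bijectively if $df_0$ is bijective.
\end{lem}
\begin{proof}
For $N\gg0$ the map $\xi\mapsto\varpi^{-N}f(\varpi^N\xi)$ is an integral restricted power series $M\to df_0(M)$, congruent to $df_0$ modulo $\varpi$. Apply Hensel's lemma.
\end{proof}

Applied to the exponential map, in coordinates along the unit section of a smooth model, this gives $\bfP_N=\exp(\varpi^N\fp)$ for $N\gg0$. The same holds for any smooth affine $\cO$-group. Moreover, for fixed $b$ and $N\gg0$, the exponential induces the usual isomorphism of perfect groups
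\begin{equation}\label{eq:exp}
\varpi^{N-b}\fp/\varpi^{N+b}\fp\cong\bfP_{N-b}/\bfP_{N+b}.
\end{equation}

\subsection{Artin conductors of tori}
For an $F$-torus $T$, let $T^\dagger$ be the maximal bounded subgroup of $T(F)$. It is the group of $\cO$-points of the finite type N\'eron model, whose Lie algebra we denote by $\ft^\dagger$.

\begin{thm}[{\cite[Proposition 10.2 and Theorem 11.3]{CY}}]\label{thm:CY}
We have $[X_*(T)\otimes\Ob:\ft^\dagger]=\frac12\Art(T)$.
\end{thm}

\section{Conjugacy classes in the groups and the Lie algebras}\label{sec:conj}
\subsection{The setup}\label{sec:setup}
We shall see in \S\ref{sec:reduction} that it suffices to treat the following two situations. In each of them $G$ acts by conjugation on an $F$-variety $V$, and $\ga\in V(F)$ is bounded and regular semisimple.
\begin{enumerate}
\item[(L)] $G$ is tamely ramified, $p$ is good, and $p\nmid|\pi_1(G^{\mathrm{der}})|$. We put $V=\fg$, $V_\bfP=\fp$ and $\df(\ga)=0$.
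\item[(G)] $G$ is simply connected and absolutely almost simple, and $\ga\in G(\Fb)$ has image in $G_{\mathrm{ad}}(F)$. We put $V=G\ga$, with the $F$-structure for which $g\mapsto g\ga$ is defined over $F$. We let $V_\bfP$ be the set of elements of $V(F)=G(F)\ga$ that normalize $\bfP$.
\end{enumerate}
In case (G) the group $\bfP$ is its own normalizer in $G(F)$, so $V_\bfP$ is empty or a coset of $\bfP$. In both cases a nonempty $V_\bfP$ is therefore the set of $\cO$-points of a smooth model $\cV_\bfP$ of $V$ with connected fibers. We identify the tangent spaces of $V$ with $\fg$, by right translation in case (G). The tangent lattice of $\cV_\bfP$ at any $\cO$-point is then $\fp$. The elements of $V_\bfP$ are bounded, by (B2) applied to the barycenter of the facet.

The stabilizer $T$ of $\ga$ in $G$ is a maximal $F$-torus; for its connectedness in case (G) see \cite[8.1]{St68}. Put
\[X_\bfP=\{g\bfP\in\Fl_\bfP\mid g^{-1}\cdot\ga\in V_\bfP\},\qquad
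\delta=\tfrac12\bigl(d(\ga)+\df(\ga)+\Art(G)-\Art(T)\bigr).\]

\subsection{The Chevalley quotient}
We realize the invariant quotient $\chi:V\to\fc$ as a map to an $r$-dimensional $F$-vector space, equipped with a lattice $\Lb\subset\fc(\Fb)$. In case (L) we use the integral Kostant section. Let $e=\sum e_\alpha$ and $\fb^-=\fn^-\oplus\fa$, where $\fn^-=\Lie U^-$ and $\fa=\Lie A$.

\begin{thm}[{\cite[Remark 8, Proposition 10, Lemma 12]{AFV}}]\label{thm:Kostant}
Suppose that $p$ is good and $p\nmid|\pi_1(G^{\mathrm{der}})|$. In the split model over $\cO$, the module $[e,\fn^-]$ has a complement $\Xi$ of rank $r$ in $\fb^-$, graded by height. For any such $\Xi$, the action map $U^-\times(e+\Xi)\to e+\fb^-$ and the map $e+\Xi\to\fg/\!/G$ are isomorphisms over $\cO$.
\end{thm}

Since $G$ is tame, we may choose $\Xi$ to be $\Gamma$-stable by averaging. We obtain $\chi:\fg\to\fc$, where $\fc$ is the twisted form of $\Xi\otimes F$. Put $\Lb=\Xi\otimes\Ob$.

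In case (G), let $\omega_1,\dots,\omega_r$ be the fundamental weights. Let $\chi_i$ be the class function on the split model whose restriction to $A$ is the sum of the Weyl orbit of $\omega_i$.

\begin{thm}[{\cite[1.1, 1.4, \S6, 7.9, 8.2]{St65}}]\label{thm:Steinberg}
Over any algebraically closed field, $\chi=(\chi_i):G\to\mathbb A^r$ is the invariant quotient. The Jacobian of $\chi|_A$ in a basis of $X_*(A)$ is the Weyl denominator $\pm\prod_{\alpha>0}(\alpha^{1/2}-\alpha^{-1/2})$.

Let $c$ be the product of the simple reflections in some order, let $\dot c$ be any representative of $c$, and put $U_c=U\cap\dot cU^-\dot c^{-1}$. Then $\chi:U_c\dot c\to\mathbb A^r$ is an isomorphism, and each element of $U_c\dot c$ lies in only finitely many Borel subgroups.
\end{thm}

By the Bruhat decomposition of $G_{\mathrm{ad}}(F)$ we have $V(F)=G(F)t$ for some $t\in A(\Fb)$. The elements $\sigma(t)t^{-1}$, for $\sigma\in\Gamma$, are central, and $\chi_i(zg)=\omega_i(z)\chi_i(g)$ for central $z$. Hence $\chi:V\to\fc$ is defined over $F$ if we put
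\begin{equation}\label{eq:c}
\fc(F)=\{(\omega_i(t)b_i)_i\in\Fb^r\mid b_{\sigma i}=\sigma(b_i)\text{ for all }\sigma\in\Gamma\},\qquad\Lb=\Ob^r.
\end{equation}

In both cases let $\La=\Lb\cap\fc(F)$. The map $\chi$ takes bounded elements of $V(F)$ into $\La$. By (B1) it extends to a morphism from $\cV_\bfP$ to the affine space over $\cO$ defined by $\La$. The fiber of $\chi$ through a regular semisimple element is one geometric orbit, with a torus as stabilizer. Since $H^1$ of this torus vanishes, the $F$-points of the fiber form one $G(F)$-orbit.

\begin{lem}\label{lem:Jacobian}
The map $d\chi_\ga:\ft\to\fc$ is bijective, and $[\Lb:d\chi_\ga(X_*(T)\otimes\Ob)]=\frac12d(\ga)$.
\end{lem}
\begin{proof}
Conjugating over $\Fb$, we may assume that $T=A$. In case (G) the assertion follows from Theorem \ref{thm:Steinberg}, since all $\alpha(\ga)$ are units.

In case (L), consider $U^-\times\fa\to e+\fb^-$, $(u,h)\mapsto u\cdot(e+h)$. Its differential at $(1,\ga)$ is triangular for the height grading, with determinant $\prod_{\alpha>0}d\alpha(\ga)$. We have $\chi(e+h)=\chi(h)$. So under the integral isomorphism $e+\fb^-\cong U^-\times\Xi$ this map takes the form $(u,h)\mapsto(u\,n(h),\chi(h))$, whose Jacobian is that of $\chi|_\fa$.
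\end{proof}

\begin{lem}\label{lem:index}
We have $[\Lb:\La]=\frac12(\Art(G)+\df(\ga))$.
\end{lem}
\begin{proof}
In case (L) we have $\Gamma$-equivariant isomorphisms $\fn^-\oplus\Xi\cong\fb^-=\fn^-\oplus\fa$ in the split model. The index $[M\otimes\Ob:(M\otimes\Ob)^\Gamma]$ is additive in direct sums, so it is the same for $M=\Xi$ and for $M=\fa$. For the latter it is $\frac12\Art(G)$, by (B2) for the tame torus $A$ and Theorem \ref{thm:CY}.

In case (G), let $i$ run through representatives of the $\Gamma$-orbits of fundamental weights. Let $F_i$ be the field of definition of $\omega_i$, with uniformizer $\varpi_i$. Put $m_i=[F_i:F]$ and $\nu_i=m_i\val\omega_i(t)$. Then $A=\prod\mathrm{Res}_{F_i/F}\mathbb G_m$ and $\fa^\dagger=\bigoplus\cO_{F_i}$. The coordinates $b_i$ in \eqref{eq:c} identify $\fc(F)$ with $\fa(F)=\bigoplus F_i$, and $\La$ with $\bigoplus\varpi_i^{-\lfloor\nu_i\rfloor}\cO_{F_i}$. The rescaling in \eqref{eq:c} has determinant of valuation $\sum\nu_i$. By Theorem \ref{thm:CY},
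\[[\Lb:\La]=\tfrac12\Art(G)+\sum_i(\nu_i-\lfloor\nu_i\rfloor).\]

To compute the last sum, identify the apartment of $A$ with $X_*(A)^\Gamma_{\mathbb R}$ by means of a special vertex. The affine Weyl group $W_{\mathrm{aff}}$ of $G$ is that of a reduced root system, with Weyl group $W$, whose coroot lattice consists of the translations by $A(F)$. The fundamental weights of this root system are therefore $\lambda_i=m_i\omega_i$. The functions
\[f_i(\xi)=\sum_{\lambda\in W\lambda_i}\exp\bigl(2\pi\sqrt{-1}\,\lambda(\xi)\bigr)\]
are $W_{\mathrm{aff}}$-invariant. Their Jacobian is a nonzero multiple of the Weyl denominator, so it does not vanish inside an alcove.

The element $t$ acts by a translation that normalizes $W_{\mathrm{aff}}$ and on which $\lambda_i$ takes the value $-\nu_i$. Let $\tau\in W_{\mathrm{aff}}t$ stabilize an alcove. Then $f_i\circ\tau=\exp(-2\pi\sqrt{-1}\,\nu_i)f_i$. Differentiating at the barycenter of the alcove shows that the linear part of $\tau$ has the eigenvalues $\exp(-2\pi\sqrt{-1}\,\nu_i)$. Exactly $\df(\ga)$ of them differ from $1$, and they are permuted by complex conjugation. So the nonzero numbers $\nu_i-\lfloor\nu_i\rfloor$ are permuted by $s\mapsto1-s$, and their sum is $\frac12\df(\ga)$.
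\end{proof}

Let $\fl\subset\ft(F)$ be the lattice with $d\chi_\ga(\fl)=\La$. Theorem \ref{thm:CY} and the two lemmas give
\begin{equation}\label{eq:delta}
[\ft^\dagger:\fl]=-\tfrac12\Art(T)-\tfrac12d(\ga)+\tfrac12(\Art(G)+\df(\ga))=\delta-d(\ga).
\end{equation}

\subsection{Regular representatives}\label{sec:regular}
\begin{prop}\label{prop:regular}
In case (G), suppose that $p\neq2$ if $G$ is an odd special unitary group. There are a parahoric subgroup $\bfP$ and a $G(F)$-conjugate $y\in V_\bfP$ of $\ga$ such that
\begin{enumerate}
\item[(a)] $d\chi_y(\fp)=\La$;
\item[(b)] the set of Iwahori subgroups $\bfI\subset\bfP$ with $y\in V_\bfI$ is finite and nonempty.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a point $x\in\cB(G)$, with parahoric subgroup $\bfP$, and $y\in V_\bfP$ satisfying $\chi(y)=\chi(\ga)$, property (a), and
\begin{enumerate}
\item[(b$'$)] $x$ is hyperspecial over a finite Galois extension $E$, and the reduction $\bar y$ of $y$ in the corresponding $\cO_E$-model has a finite classical Springer fiber.
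\end{enumerate}
If $\epsilon:\fc\to V$ is a section of $\chi$ with $\epsilon(\La)\subset V_\bfP$, then $\epsilon$ extends over $\cO$ by (B1). In that case $y=\epsilon(\chi(\ga))$ satisfies (a).

\emph{Case (L).} Let $x$ be the point given by the pinning, let $E$ be the splitting field, and put $\epsilon(a)=e+a$. Then $\epsilon(\La)\subset\fp$ by (B2). Over $k$, the elements with finite Springer fiber form an open set, stable under conjugation and scaling. It contains $e$, whose Springer fiber is a point by the Bruhat decomposition. It therefore contains $e+\fb^-$, which contracts to $e$ under conjugation and scaling. This gives (b$'$).

\emph{Case (G), $G$ not odd unitary.} The simple roots in each $\Gamma$-orbit are mutually orthogonal. Listing the orbits one after another, we get a $\Gamma$-fixed Coxeter element $c$. As $V(F)=G(F)t$, it has a representative $\dot c\in V(F)$. Theorem \ref{thm:Steinberg} gives a section $\epsilon:\fc\to U_c\dot c\subset V$ over $F$.

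A Coxeter element has no eigenvalue $1$, so $\dot c$ fixes a unique point $x$ of the apartment of $A$, and $x$ is rational. Choose $E$ such that $\dot c\in G(E)$ and $x$ is hyperspecial over $E$, with model $\cG$. Then $\dot c\in\cG(\cO_E)$. In this model $\chi:U_c\dot c\to\mathbb A^r_{\cO_E}$ is a morphism of smooth $\cO_E$-schemes that is an isomorphism on both fibers, hence an isomorphism. So $\epsilon(\La)\subset V(F)\cap\cG(\cO_E)\subset V_\bfP$. Property (b$'$) holds by Theorem \ref{thm:Steinberg} over $k$.

\emph{Case (G), $G=\mathrm{SU}_l$ with $l$ and $p$ odd.} Multiplying $\ga$ by a scalar in $\Ob^\times$ only rescales the $\chi_i$ by units. As $\mathrm U_l(F)\to G_{\mathrm{ad}}(F)$ is onto, we may thus take $\ga\in\mathrm U_l(F)$, with $\chi$ given by the coefficients of the characteristic polynomial. Let $f$ be the characteristic polynomial of $\ga$. The roots of its reduction $\bar f$ are stable under inversion, so exactly one $\eta\in\{\pm1\}$ has odd multiplicity $j$. Choose
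\[\bar y=(\eta u,s)\in\mathrm O_j(k)\times\mathrm{Sp}_{l-j}(k)\]
with characteristic polynomial $\bar f$, where $u$ is regular unipotent in $\mathrm{SO}_j$ and $s$ is regular in $\mathrm{Sp}_{l-j}$. The two blocks are cyclic matrices with no common eigenvalue, so $\bar y$ is regular in $\mathrm{GL}_l$.

Let $\beta=1_j\oplus J$, with $J$ the standard alternating matrix, and put $\theta(g)=\beta^{-1}\,{}^tg^{-1}\beta$. Then $\theta^4=1$ and $\theta(\bar y)=\bar y$. Let $\sigma$ generate the Galois group of $E=F(\varpi^{1/4})$. The action $\theta\sigma$ on $\mathrm{GL}_l(E)$ defines an inner form of $\mathrm U_l$, which we identify with $\mathrm U_l$ since $H^1(F,G_{\mathrm{ad}})=1$. By (B2) the vertex $x$ of $\mathrm{SL}_l(\cO_E)$ lies in $\cB(G)$, and $\fp=\mathfrak{sl}_l(\cO_E)^{\theta\sigma}$.

The $\cO_E$-scheme of regular matrices with characteristic polynomial $f$ is smooth and $\theta\sigma$-stable. Its fixed point $\bar y$ lifts to a fixed $\cO_E$-point $y$: at each step the lifts form an affine space over $k$, on which a group of order $4$ has a fixed point. Then $y\in V_\bfP$, and (b$'$) holds. By regularity $d\chi_y:\mathfrak{sl}_l(\cO_E)\to\cO_E^{l-1}$ is onto. Taking Galois invariants gives (a).

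\emph{Deduction of (b).} The Iwahori subgroups of $\bfP$ correspond to the Borel subgroups of its reductive quotient. Every automorphism of this group stabilizes a Borel subgroup \cite[7.2]{St68}, and every element of its Lie algebra lies in a Borel subalgebra \cite[14.25]{Bo}. So the set in (b) is nonempty.

For an Iwahori subgroup $\bfI\subset\bfP$, let $b_\bfI$ be the barycenter of its alcove, and put $x_\bfI=(1-\varepsilon)x+\varepsilon b_\bfI$ for a small fixed $\varepsilon>0$. These points are distinct and form one $\bfP$-orbit. In $\cB(G_E)$ they lie in facets whose closures contain $x$. The facets are distinct, because an element of $\bfP$ that stabilizes a facet fixes it pointwise. They thus give distinct parabolic subgroups of the special fiber of the model in (b$'$). If $y\in V_\bfI$, then $\bar y$ normalizes the corresponding parabolic subgroup in case (G), and lies in its Lie algebra in case (L). Such a parabolic subgroup contains a Borel subgroup from the Springer fiber of $\bar y$. By (b$'$) there are only finitely many of them.
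\end{proof}

\section{Basic properties of the affine Springer fibers}\label{sec:basic}
\subsection{Initial reductions}\label{sec:reduction}
\begin{lem}\label{lem:reduction}
Theorems \ref{thm:Lie} and \ref{thm:group} follow from the corresponding assertions for the spaces $X_\bfP$ in cases (L) and (G).
\end{lem}
\begin{proof}
Let $T'$ be the connected stabilizer of $\ga$ in $G'$. The map $T'(F)\to X_*(T')_\Gamma\to\pi_1(G')_\Gamma$ is onto. By (B3), the fiber for $G'$ is a disjoint union of copies of the fiber for $G^{\mathrm{sc}}$. So the choice of $G'$ does not matter.

Next, the fiber is unchanged when $\ga$ is replaced by its image in $G_{\mathrm{ad}}$ or $\fg_{\mathrm{ad}}$, provided in the Lie algebra case that it is nonempty. This is clear for groups. For Lie algebras we may assume that $\ga\in\fp$ and that the facet lies in the apartment of $A$. Write $g=q_1nq_2$, with $q_i\in\bfP'$ and $n$ normalizing $A$. Then $g^{-1}\cdot\ga\in\fp$ if and only if $n^{-1}\cdot\ga_1\in\fp$, where $\ga_1=q_1^{-1}\cdot\ga\in\fp$. Now $\fp$ is the direct sum of the $n$-stable lattice $\fa^\dagger$ and of lattices in the root spaces. So the condition involves only the root components, which are the same for $G$ and $G_{\mathrm{ad}}$.

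The numbers $d(\ga)$, $\df(\ga)$ and $\Art(G)-\Art_\ga$ depend only on the adjoint data and are additive in products. Like the fibers, they are unchanged by Weil restriction. Indeed, finite extensions of $F$ are totally ramified, and induction adds the same discriminant term to both conductors. We may therefore assume that $G$ is adjoint and absolutely simple. In the group case, lifting $\ga$ to $G^{\mathrm{sc}}(\Fb)$ puts us in case (G). The relative root system is then non-reduced exactly for odd unitary groups, and these are tame exactly when $p\ne2$.

In the Lie algebra case, let $G^\natural$ be the general linear or unitary group in type $\mathrm A$, and $G^{\mathrm{sc}}$ otherwise. It is as in case (L), and its cocharacter lattice maps to that of $G$ with cokernel of order prime to $p$. By tame descent (B2), its parahoric Lie algebra maps onto $\fp$. If the fiber is nonempty, conjugate $\ga$ into $\fp$ and lift it.

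It remains to consider the last assertion of Theorem \ref{thm:Lie}. For tame $G$ it falls under (L) directly. For semisimple $G$ with $p\nmid|\pi_1(G)|$, the element $\ga$ is also bounded for $G^{\mathrm{sc}}$, whose parahoric Lie algebra is contained in $\fp$. The group $G^{\mathrm{sc}}$ is a product of Weil restrictions of groups as in (L).
\end{proof}

From now on we are in case (L) or (G).

\subsection{Finiteness}
\begin{lem}\label{lem:compact}
Let $\Sigma$ be a small neighborhood of $\ga$ in $\ft(F)$ in case (L), or in $T(F)\ga$ in case (G). There is a bounded set $S\subset G(F)$ such that $T(F)S$ contains every $g\in G(F)$ for which $g^{-1}\cdot\Sigma$ meets $V_\bfP$.
\end{lem}
\begin{proof}
Let $E/F$ be a finite Galois extension splitting $T$, and let $TU'$ be a Borel subgroup of $G_E$. Suppose that $g^{-1}\cdot s\in V_\bfP$ with $s\in\Sigma$. By the Iwasawa decomposition, $g=huq$ with $h\in T(E)$, $u\in U'(E)$ and $q$ in a fixed bounded subgroup. Then $u^{-1}\cdot s$ stays in a bounded set. The map $u\mapsto u^{-1}\cdot s$ is an isomorphism from $U'$ onto $s+\Lie U'$, respectively $U's$. Its inverse is polynomial, with coefficients that are bounded for $s$ near $\ga$. Hence $u$ stays in a bounded set.

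So does $h^{-1}\sigma(h)=uq\,\sigma(uq)^{-1}$, for each $\sigma\in\Gal(E/F)$. The valuation of $h$ in $X_*(T)_{\mathbb R}$ is therefore at bounded distance from $X_*(T)_{\mathbb R}^\Gamma$. The valuations of $T(F)$ form a lattice in this subspace, so $h$ stays in a bounded set modulo $T(F)$.
\end{proof}

Enlarging $S$, we assume that $S=T^\dagger S\bfP$ and that $S/\bfP$ is closed in $\Fl_\bfP$, hence projective.

\begin{prop}\label{prop:finite}
$X_\bfP$ is a finite dimensional perfect scheme, locally perfectly of finite type, and its irreducible components are projective.
\end{prop}
\begin{proof}
It is the union of the translates of the projective variety $X_\bfP\cap S/\bfP$ by the lattice $T(F)/T^\dagger$. Each bounded subset of $\Fl_\bfP$ meets only finitely many of these translates.
\end{proof}

\subsection{Equidimensionality}
\begin{prop}\label{prop:compare}
Let $\bfI$ be an Iwahori subgroup and let $z\in X_\bfI$. For every parahoric subgroup $\bfP$ we have
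\[\dim X_\bfP\le\dim_zX_\bfI.\]
In particular $X_\bfI$ is equidimensional.
\end{prop}
\begin{proof}
After conjugating $\ga$ we may assume that $z$ is the base point, so that $\ga\in V_\bfI$. Let $Z$ be an irreducible component of $X_\bfP$. Among the $\bfI$-orbits that meet $Z$, choose one of smallest dimension and call it $O$. The boundary of $O$ misses $Z$, so $Z\cap O$ is both projective and affine. Hence \emph{$Z\cap O$ is finite}. Replacing $\bfP$ by a conjugate, we may assume that $Z\cap O$ contains the base point of $\Fl_\bfP$. Then $\ga\in V_\bfP\cap V_\bfI$.

Put $\bfR=\bfP\cap\bfI$. Let $M=\fp/(\fp\cap\Lie\bfI)$ in case (L), and $M=\bfR\backslash V_\bfP$ in case (G). In both cases $V_\bfP\cap V_\bfI$ is the fiber of $V_\bfP\to M$ through $\ga$, and
\[\dim M=\dim\bfP/\bfR.\]
This is obvious in case (G). In case (L), choose an apartment containing both facets. Both sides then count the affine roots that are nonnegative on the facet of $\bfP$ and negative on the alcove of $\bfI$.

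Take $n$ large, and let $\widetilde Z$ be the inverse image of $Z$ in $G(F)/\bfP_n$. It is irreducible of dimension $\dim Z+\dim\bfP/\bfP_n$. Let $D$ be the fiber through $1$ of the morphism $\widetilde Z\to M$, $g\mapsto g^{-1}\cdot\ga$. By the theorem on the dimension of fibers,
\[\dim_1D\ge\dim\widetilde Z-\dim M=\dim Z+\dim\bfR/\bfP_n.\]
On the other hand, $g\mapsto g\bfI$ maps $D$ to $X_\bfI$. The fiber over $z$ consists of the $g\in\bfI/\bfP_n$ with $g\bfP\in Z\cap O$, so it is a finite union of cosets of $\bfR/\bfP_n$. Hence
\[\dim_1D\le\dim_zX_\bfI+\dim\bfR/\bfP_n.\]
Thus $\dim Z\le\dim_zX_\bfI$. For the last assertion take $\bfP=\bfI$.
\end{proof}

\section{Dimension of the affine Springer fibers}\label{sec:dim}
\subsection{Comparison with the fibers of the Chevalley morphism}
Suppose that $V_\bfP\neq\varnothing$, and let $\Omega$ be a $\bfP$-stable open subset of the special fiber of $\cV_\bfP$. Let $X_\bfP^\Omega\subset X_\bfP$ be the open subset where $g^{-1}\cdot\ga$ reduces into $\Omega$. Put
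\[J_N^\Omega=\{y\in\cV_\bfP(\cO/\varpi^N)\mid y\text{ reduces into }\Omega,\ \chi(y)\equiv\chi(\ga)\bmod\varpi^N\La\}.\]

\begin{prop}\label{prop:count}
If $X_\bfP^\Omega$ is nonempty, then for $N\gg0$ we have
\[\dim X_\bfP^\Omega-\delta=\dim J_N^\Omega-N(\dim G-r).\]
\end{prop}
\begin{proof}
We choose a small ball $\Theta$ around $\ga$ and count in two ways the pairs $(g,y)$ with $g\cdot y\in\Theta$. For a small lattice $M\subset\fg(F)$ and $y\in V(F)$, write $B(y,M)$ for $y+M$ in case (L), and for $\exp(M)y$ in case (G).

\emph{The ball.} Let $\partial=-\ad\ga$ in case (L), and $\partial=1-\Ad\ga$ in case (G). Choose a $T^\dagger$-stable lattice $\fm$ in the $T$-stable complement of $\ft$ in $\fg$. Put $\fk=\ft^\dagger\oplus\fm$ and $\fw=\fl\oplus\partial\fm$. By \eqref{eq:delta},
\begin{equation}\label{eq:kw}
[\fk:\fw]=[\ft^\dagger:\fl]+d(\ga)=\delta.
\end{equation}
For $N\gg0$ put
\[\bfK=\exp(\varpi^N\fk),\qquad\Sigma_N=B(\ga,\varpi^N\fl),\qquad\Theta=B(\ga,\varpi^N\fw).\]
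Then $\bfK$ is a group normalized by $T^\dagger$. The intersection $\bfK\cap T^\dagger=\exp(\varpi^N\ft^\dagger)$ is the $N$-th congruence subgroup of $T^\dagger$, so $\dim\bfK T^\dagger/\bfK=Nr$.

The action map has differential $(\xi,\xi')\mapsto\partial\xi+\xi'$ at $(1,\ga)$, and this takes $\fk\oplus\fl$ onto $\fw$. By Lemma \ref{lem:Hensel} we get $\Theta=\bfK\cdot\Sigma_N$. The same lemma shows that $\chi$ maps $\Sigma_N$ bijectively onto $\chi(\ga)+\varpi^N\La$. Each $s\in\Sigma_N$ has stabilizer $T$, and its $G(F)$-orbit is a fiber of $\chi$ on $V(F)$. Therefore, for $y\in V(F)$,
\begin{equation}\label{eq:transporter}
\{g\in G(F)\mid g\cdot y\in\Theta\}=
\begin{cases}
\bfK T(F)g_y&\text{if }\chi(y)\equiv\chi(\ga)\bmod\varpi^N\La,\\
\varnothing&\text{otherwise,}
\end{cases}
\end{equation}
where $g_y$ is any element with $g_y\cdot y\in\Sigma_N$. If $y\in V_\bfP$, we can take $g_y$ in the set $S$ of Lemma \ref{lem:compact}.

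\emph{The incidence variety.} Choose $b$ such that $g^{-1}\cdot\fk$ and $g^{-1}\cdot\fw$ lie between $\varpi^b\fp$ and $\varpi^{-b}\fp$ for all $g\in S$. Neither $S$ nor $b$ depends on $N$. Take $N>b$ so large that \eqref{eq:exp} holds, and put $n=N+b$. For $g\in S$ we have
\[g^{-1}\cdot\Theta=B(g^{-1}\cdot\ga,\varpi^Ng^{-1}\cdot\fw),\qquad\bfP_n\subset g^{-1}\bfK g\subset\bfP.\]
So for $y\in V_\bfP$ the condition $g\cdot y\in\Theta$ depends only on $y$ modulo $\varpi^n$, and hence only on $g\bfP_n$. We obtain a locally closed subvariety
\[D=\{(g,y)\in S/\bfP_n\times\cV_\bfP(\cO/\varpi^n)\mid y\text{ reduces into }\Omega,\ g\cdot y\in\Theta\}.\]
Below we use that $\det\Ad(g)=1$, so that $[g^{-1}\cdot M:M]=0$ for every lattice $M$.

\emph{Projection to $g$.} Since $N>b$, the ball $g^{-1}\cdot\Theta$ meets $V_\bfP$ only if it lies in $V_\bfP$, and then all its points have the same reduction. So the image of $D$ is the inverse image of $X_\bfP^\Omega\cap S/\bfP$. As the $T(F)$-translates of this set cover $X_\bfP^\Omega$, the image has dimension $\dim X_\bfP^\Omega+n\dim G$. By \eqref{eq:exp} the nonempty fibers have dimension $[\fw:\varpi^b\fp]$. Thus
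\[\dim D=\dim X_\bfP^\Omega+n\dim G+[\fw:\varpi^b\fp].\]

\emph{Projection to $y$.} By \eqref{eq:transporter} the image of $D$ is the inverse image of $J_N^\Omega$, which has dimension $\dim J_N^\Omega+b\dim G$. The set $S$ is bounded and stable under left multiplication by $\bfK T^\dagger$. So \eqref{eq:transporter} also shows that each nonempty fiber is a finite union of orbits $\bfK T^\dagger g/\bfP_n$ with $g\in S$. Such an orbit has dimension
\[\dim\bfK T^\dagger/\bfK+\dim g^{-1}\bfK g/\bfP_n=Nr+[\fk:\varpi^b\fp].\]
Thus
\[\dim D=\dim J_N^\Omega+b\dim G+Nr+[\fk:\varpi^b\fp].\]
Comparing the two expressions and using \eqref{eq:kw} gives the result.
\end{proof}

\subsection{Finishing the proof of the main theorems}
By Lemma \ref{lem:reduction} we may work in case (L) or (G). The finiteness assertions are Proposition \ref{prop:finite}, and equidimensionality is part of Proposition \ref{prop:compare}. For the remaining assertions the hypothesis of Proposition \ref{prop:regular} holds.

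\emph{Lower bound.} Suppose that $X_\bfP\ne\varnothing$, and let $\Omega$ be the whole special fiber. Then $J_N^\Omega$ is a nonempty fiber of the morphism
\[\cV_\bfP(\cO/\varpi^N)\longrightarrow\La/\varpi^N\La\]
between irreducible varieties of dimensions $N\dim G$ and $Nr$. Hence $\dim J_N^\Omega\ge N(\dim G-r)$, and Proposition \ref{prop:count} gives $\dim X_\bfP\ge\delta$.

\emph{Upper bound.} Let $(\mathbf Q,y)$ be a pair given by Proposition \ref{prop:regular}. We may assume that $\ga=y$. Let $\Omega$ be the locus in the special fiber of $\cV_{\mathbf Q}$ where $\chi$ is smooth. By (a), the open set $X_{\mathbf Q}^\Omega$ contains the base point. Now $J_N^\Omega$ is the set of $\cO/\varpi^N$-points of a smooth scheme of relative dimension $\dim G-r$. So Proposition \ref{prop:count} gives $\dim X_{\mathbf Q}^\Omega=\delta$.

Let $\bfI\subset\mathbf Q$ be an Iwahori subgroup. By (b), the fiber of $X_\bfI\to X_{\mathbf Q}$ over the base point is finite and contains a point $z$. Proposition \ref{prop:compare} now gives, for every $\bfP$,
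\[\dim X_\bfP\le\dim_zX_\bfI\le\dim X_{\mathbf Q}^\Omega=\delta.\]

\emph{Nonemptiness.} We have just seen that $X_\bfI\ne\varnothing$, so we may assume that $\ga\in V_\bfI$ and $\bfP\supset\bfI$. In case (L) we then have $\ga\in V_\bfP$. In case (G) we have $\ga\in V_\bfP$ if $\ga$ preserves the type of $\bfP$, and otherwise $V_\bfP$ is empty. This completes the proof of Theorems \ref{thm:Lie} and \ref{thm:group}.\qed

\end{document}
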